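\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xn}{(x_n)_{n\in\mathbb{N}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\baselineskip=17pt
\title{Weak Poissonian Correlations via Positive Definiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauke and Zafeiropoulos showed that for $\beta<1$, Poissonian pair correlations with parameter $\beta$ ($\beta$\,--\,PPC) need only be checked at small scales. We give a short proof, based on the fact that a Fourier series with non-negative coefficients is largest at the origin. The same inequality yields their theorem that $\beta$\,--\,PPC implies $\alpha$\,--\,PPC for $0\ls\alpha<\beta\ls1$. We also shorten the proofs of their counterexample for $\beta=1$ and of their theorem on correlations of higher orders.
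\end{abstract}

\subjclass[2010]{Primary 11K06; Secondary 11J71}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Consider points $\xn$ in $[0,1]$ and a parameter $0\ls\beta\ls1$. Close pairs among the first $N$ points are counted by
\[
R_2(\beta;s,N)=\frac1{N^{2-\beta}}\,\#\Big\{m,n\ls N,\ m\neq n:\ \|x_m-x_n\|\ls\frac{s}{N^\beta}\Big\}.
\]
The sequence has \emph{Poissonian pair correlations with parameter $\beta$}, or $\beta$\,--\,PPC, if $R_2(\beta;s,N)\to2s$ as $N\to\infty$ for every $s>0$. For $\beta=0$ this is required only for $s\ls\frac12$.

The case $\beta=1$ is the classical one. It implies uniform distribution, by work of Aistleitner, Lachmann and Pausinger \cite{alp} and of Grepstad and Larcher \cite{gl}. The weak versions, with $\beta<1$, go back to Nair and Pollicott \cite{np}, and Steinerberger \cite{st1,st2} showed that they too imply uniform distribution.

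Our subject is the main theorem of Hauke and Zafeiropoulos \cite[Theorem 2]{hz}, which says that for $\beta<1$ convergence at small scales forces convergence at all scales.

\begin{thm}\label{small}
Let $0\ls\beta<1$ and $s_0>0$. If
\[
\limsup_{N\to\infty}R_2(\beta;s,N)\ls2s\qquad\text{for all }0<s<s_0,
\]
then $\xn$ has $\beta$\,--\,PPC.
\end{thm}

The hypothesis in \cite{hz} is that the limit equals $2s$. The one-sided form, which their method also gives, will be convenient below. Our proof yields at the same time their comparison of different parameters \cite[Theorem 4]{hz}.

\begin{thm}\label{mono}
If $0\ls\alpha<\beta\ls1$, then $\beta$\,--\,PPC implies $\alpha$\,--\,PPC.
\end{thm}

The proof of Theorem \ref{small} in \cite{hz} passes through the mean square of the number of points in a moving interval. A three-way equivalence \cite[Lemma 9]{hz} connects this mean square with the integral of $R_2$ and, by a differentiation argument, with $R_2$ itself. The mean square is then bounded from below by the Cauchy--Schwarz inequality, and from above by a covering with short intervals and a second use of Cauchy--Schwarz. Two further covering arguments give Theorem \ref{mono}. The recent note of Wei{\ss} \cite{weiss}, which considers other limit functions, follows the same scheme.

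We need no moving intervals, coverings, Cauchy--Schwarz or differentiation. We replace each difference $x_m-x_n$ by a narrow triangle of area one and let $G$ be the average of these triangles. The function $G-1$ has non-negative Fourier coefficients, so
\[
|G(t)-1|\ls G(0)-1\qquad\text{for all }t.
\]
The right-hand side involves only very close pairs, and the hypothesis makes it tend to zero. Integrating over $t$ then counts the pairs at any larger scale, from above and from below.

The closest earlier argument is that of Steinerberger \cite[Section 3]{st2}, who uses the same triangle and the Fourier expansion of $G(0)$ to bound Weyl sums. Positivity of the Fej\'er kernel plays a similar role in \cite{alp}. The expression of $G(0)$ as an integral of $R_2$ occurs in \cite[Lemma 9]{hz}. Up to normalisation, $G$ at a fixed shift appears in the work of Tang and Zhou \cite{tz} on inhomogeneous correlations. It is classical that a positive definite function is largest at the origin. What we add is the observation that this fact, applied to $G-1$, proves both theorems directly.

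The proofs of Theorems \ref{small} and \ref{mono} are complete by the end of Section \ref{sec:main}. The remaining sections shorten the proofs of two companion results. The first \cite[Theorem 3]{hz} shows that Theorem \ref{small} fails for $\beta=1$.

\begin{thm}\label{one}
Given $S>0$, some sequence that is not uniformly distributed satisfies $R_2(1;s,N)\to2s$ for all $0<s<S$.
\end{thm}

\subsection{Weak correlations of higher orders}
For $k\gs2$ and a product of compact intervals $\mathcal R=I_1\times\dots\times I_{k-1}$, let $R_k(\beta;\mathcal R,N)$ be $N^{-k+(k-1)\beta}$ times the number of $k$-tuples of distinct indices $i,n_1,\dots,n_{k-1}\ls N$ with
\[
N^\beta(\!(x_i-x_{n_j})\!)\in I_j\qquad\text{for }1\ls j\ls k-1.
\]
A sequence has \emph{Poissonian $(k,\beta)$\,--\,correlations} if $R_k(\beta;\mathcal R,N)\to\lambda(\mathcal R)$ for every such $\mathcal R$. For $\beta=0$, all intervals are taken inside $[-\frac12,\frac12]$. The second companion result is \cite[Theorem 8]{hz}, which we deduce from Theorem \ref{small}.

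\begin{thm}\label{higher}
Let $k\gs3$ and $0\ls\beta<1$. A sequence with Poissonian $(k,\beta)$\,--\,correlations has Poissonian $(k',\beta)$\,--\,correlations for all $2\ls k'<k$. It also has $\alpha$\,--\,PPC for all $0\ls\alpha\ls\beta$ and is uniformly distributed.
\end{thm}

\subsection{Notation}
We denote by $(\!(x)\!)$ the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$, and by $\|x\|$ its absolute value. Further, $\{x\}$ is the fractional part of $x$, $x^+=\max(x,0)$ and $e(x)=e^{2\pi ix}$. Lebesgue measure is $\lambda$, and $B(r)=\{t\in\mathbb R/\mathbb Z:\|t\|\ls r\}$, so that $\lambda(B(r))=\min(2r,1)$.

\section{Preliminary Results}

We count pairs with the diagonal $m=n$ included, and set
\[
P_N(r)=\frac1{N^2}\,\#\{m,n\ls N:\|x_m-x_n\|\ls r\},\qquad
\delta_N(h)=\frac1{h^2}\int_0^hP_N(u)\dd u-1.
\]

\begin{lem}\label{key}
For any points $x_1,\dots,x_N$ and any $0<h\ls r\ls\frac12$,
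\[
|P_N(r)-2r|\ls2h+4r\,\delta_N(h).
\]
\end{lem}

\begin{proof}
The triangle function
\begin{equation}\label{tent}
T(t)=\frac{(h-\|t\|)^+}{h^2}=\frac1{h^2}\int_0^h\one_{B(u)}(t)\dd u
\end{equation}
is the convolution of $h^{-1}\one_{B(h/2)}$ with itself. It therefore has integral $1$ and summable Fourier coefficients $c_\ell=\big(\frac{\sin\pi\ell h}{\pi\ell h}\big)^2$, $\ell\ne0$. Hence
\begin{equation}\label{fourier}
G(t):=\frac1{N^2}\sum_{m,n\ls N}T\big(t-(x_m-x_n)\big)
=1+\sum_{\ell\neq0}c_\ell\,\Big|\frac1N\sum_{n\ls N}e(\ell x_n)\Big|^2e(\ell t).
\end{equation}
All coefficients are non-negative, so the triangle inequality and \eqref{tent} give
\begin{equation}\label{max}
|G(t)-1|\ls G(0)-1=\delta_N(h)\qquad\text{for all }t.
\end{equation}
Since $T$ is a probability density supported in $B(h)$, every $y$ satisfies
\[
\int_{B(r-h)}T(t-y)\dd t\ \ls\ \one_{B(r)}(y)\ \ls\ \int_{B(r+h)}T(t-y)\dd t.
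\]
Averaging over $y=x_m-x_n$ and inserting \eqref{max}, we obtain
\[
2(r-h)\big(1-\delta_N(h)\big)\ls P_N(r)\ls2(r+h)\big(1+\delta_N(h)\big).
\]
The lemma follows, because $h\ls r$ and $\delta_N(h)\gs0$ by \eqref{max}.
\end{proof}

\section{Proof of Theorems \ref{small} and \ref{mono}}\label{sec:main}

For Theorem \ref{small} put $\alpha=\beta$, so that in both theorems $\alpha<1$ and the goal is $\alpha$\,--\,PPC. Fix $s>0$, with $s\ls\frac12$ if $\alpha=0$. Take any $0<\sigma<\min(s,s_0)$ for Theorem \ref{small}, and any $\sigma>0$ for Theorem \ref{mono}. Then $h=\sigma/N^\beta$ and $r=s/N^\alpha$ satisfy $h\ls r\ls\frac12$ for large $N$.

By definition $N^\alpha P_N(r)=R_2(\alpha;s,N)+N^{\alpha-1}$, so Lemma \ref{key} gives
\begin{equation}\label{main}
|R_2(\alpha;s,N)-2s|\ls N^{\alpha-1}+2\sigma N^{\alpha-\beta}+4s\,\delta_N(h).
\end{equation}
Likewise,
\begin{equation}\label{delta}
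\delta_N(h)=\frac1{\sigma^2}\int_0^\sigma R_2(\beta;u,N)\dd u-1+\frac{N^{\beta-1}}{\sigma}
\ls\frac{N^{\beta-1}}\sigma+o(1),\qquad N\to\infty.
\end{equation}
The inequality is the reverse Fatou lemma: the integrand has upper limit at most $2u$ and is dominated by $\sup_NR_2(\beta;\sigma,N)<\infty$.

In Theorem \ref{small} we have $\beta<1$, so the right-hand side of \eqref{main} is at most $2\sigma+o(1)$, and we let $\sigma\to0$. In Theorem \ref{mono} we have $\alpha<\beta$, so it is at most $4s/\sigma+o(1)$, and we let $\sigma\to\infty$. \qed

\begin{xrem}
As in \cite{st2}, uniform distribution can be read off from \eqref{fourier}. Assume the hypothesis of Theorem \ref{small}, fix $\ell\ne0$, and take $\sigma<\min\big(s_0,\frac1{2|\ell|}\big)$ and $h=\sigma/N^\beta$. Then $c_\ell\gs4/\pi^2$, while \eqref{fourier} and \eqref{delta} give
\[
c_\ell\,\Big|\frac1N\sum_{n\ls N}e(\ell x_n)\Big|^2\ls\delta_N(h)\to0.
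\]
Weyl's criterion now applies.
\end{xrem}

\section{Proof of Theorem \ref{one}}

The idea of the construction is that of \cite{hz}: insert well-separated points into a random sequence and contract the result. We verify it with a single second moment computation.

Fix an integer $M\gs\max(2,16S)$ and put $c=1-M^{-2}$. If $M\mid n$, let $u_n=\{\sqrt2\,n/M\}$ and call this term \emph{fixed}. Let the other $u_n$ be independent and uniform on $[0,1]$. The sequence $x_n=cu_n$ lies in $[0,c]$, so it is not uniformly distributed.

Let $0<s<S$ and $N>s/(1-c)$, and put $r=s/(cN)<M/(8N)$. Implied constants may depend on $s$ and $M$. Since $|x_m-x_n|\ls c$, the condition $\|x_m-x_n\|\ls s/N$ is the event
\[
A_{mn}=\{|u_m-u_n|\ls r\}.
\]
If $q\gs1$ and $p$ is the integer nearest to $q\sqrt2$, then $1\ls|2q^2-p^2|\ls4q\|q\sqrt2\|$. So the fixed terms with index at most $N$ are at least $M/(4N)>2r$ apart.

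In particular, pairs of fixed terms contribute nothing to $R_2$. There are $cN^2+\mathcal O(N)$ other ordered pairs $m\ne n$. If, say, $u_n$ is random, then conditionally on all other terms $A_{mn}$ has probability at most $2r$, with equality when $u_m\in[r,1-r]$. The expected number of $m\ls N$ with $u_m\notin[r,1-r]$ is at most $2rN+2=\mathcal O(1)$. Thus
\[
\bE\,R_2(1;s,N)=\frac{2r}N\big(cN^2+\mathcal O(N)\big)=2s+\mathcal O(1/N).
\]
Two of the events are independent if they share no index. For distinct $m,n,\ell$ we have $\bP(A_{mn}\cap A_{n\ell})\ls4r^2$. Indeed, the intersection is empty if $u_m$ and $u_\ell$ are both fixed; otherwise one of them is random and we condition on all other terms. Consequently
\[
\operatorname{Var}R_2(1;s,N)=\mathcal O\Big(\frac{N^2r+N^3r^2}{N^2}\Big)=\mathcal O(1/N).
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $R_2(1;s,j^2)\to2s$ as $j\to\infty$ for all rational $s\in(0,S)$. For arbitrary $s\in(0,S)$, take rationals $s',s''$ with $0<s'<s<s''<S$. If $j$ is large and $j^2\ls N<(j+1)^2$, then
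\[
j^2R_2(1;s',j^2)\ls NR_2(1;s,N)\ls(j+1)^2R_2\big(1;s'',(j+1)^2\big).
\]
Divide by $N$, let $N\to\infty$, and then let $s',s''\to s$. \qed

\section{Proof of Theorem \ref{higher}}

As in \cite{hz}, we apply H\"older's inequality to the number of neighbours of a point. The shortcut is that, by Theorem \ref{small}, this number is concentrated around its mean.

Put $L=N^{1-\beta}$, which tends to infinity. Choose $i\ls N$ uniformly at random, and for an interval $I$ define
\[
Y_I=\frac1L\,\#\big\{n\ls N,\ n\ne i:\ N^\beta(\!(x_i-x_n)\!)\in I\big\}.
\]
Let $1\ls d\ls k-1$. When distinct indices $n_1,\dots,n_d$ are chosen one after another, fewer than $k$ candidates are excluded at each step. Hence
\begin{equation}\label{sandwich}
\bE\prod_{j\ls d}\Big(Y_{I_j}-\frac kL\Big)^+\ls R_{d+1}(\beta;I_1\times\dots\times I_d,N)\ls\bE\prod_{j\ls d}Y_{I_j}.
\end{equation}
Use the first inequality with $d=k-1$ and all $I_j=I$. By the hypothesis and Minkowski's inequality,
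\begin{equation}\label{moments}
\big(\bE\,Y_I^p\big)^{1/p}\ls\big(\bE\,Y_I^{k-1}\big)^{1/(k-1)}\ls\lambda(I)+o(1)\qquad\text{for }1\ls p\ls k-1.
\end{equation}
Since $\bE\,Y_{[-s,s]}=R_2(\beta;s,N)$, the case $p=1$ and Theorem \ref{small} give $\beta$\,--\,PPC. Theorem \ref{mono} and the remark in Section \ref{sec:main} then give $\alpha$\,--\,PPC for $\alpha<\beta$ and uniform distribution.

Now let $I=[a,b]\subseteq[-s,s]$, with $s=\frac12$ if $\beta=0$. By $\beta$\,--\,PPC and \eqref{moments},
\[
\bE\,Y_I\gs\bE\,Y_{[-s,s]}-\bE\,Y_{[-s,a]}-\bE\,Y_{[b,s]}\gs\lambda(I)-o(1),
\]
where a subtracted term is omitted if its interval is a single point. Together with \eqref{moments} for $p=2$, which is allowed since $k\gs3$, this gives $\bE\,(Y_I-\lambda(I))^2\to0$.

The non-negative product on the left of \eqref{sandwich} therefore tends to $\prod_j\lambda(I_j)$ in probability, so its expectation is at least $\prod_j\lambda(I_j)-o(1)$. The right-hand side of \eqref{sandwich} is at most $\prod_j\lambda(I_j)+o(1)$, by H\"older's inequality and \eqref{moments} with $p=d$. Thus the sequence has Poissonian $(d+1,\beta)$\,--\,correlations for every $1\ls d\ls k-1$. \qed

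\end{document}
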